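\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[inline]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\En}{\mathcal E}
\newcommand{\scZ}{\mathscr Z}
\newcommand{\scS}{\mathscr S}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{A second-moment proof of the martingale problem\\ for the critical $2d$ stochastic heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

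\begin{abstract}
Nakashima proved that the critical $2d$ stochastic heat flow has a continuous measure-valued version, that this version solves a martingale problem whose quadratic variation is a logarithmically renormalized square, and that the martingale part extends to an orthogonal martingale measure. We give a short proof of these theorems which uses no moment of the partition functions beyond the second.

A conditional variance identity shows that a logarithmic energy of the polymer is dominated by a positive martingale. Continuity then follows from Aldous' criterion, and the quadratic variation formula follows from It\^o's formula applied to the same energy.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 60H17; Secondary 60G44, 60G57.

\smallskip
\noindent\textbf{Keywords:} Critical $2d$ stochastic heat flow, directed polymers, martingale problem, martingale measure, Tanaka formula.

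\section{Introduction and main results}

The critical $2d$ stochastic heat flow (SHF) was constructed by Caravenna, Sun, and Zygouras \cite{CSZ23} as the scaling limit of two-dimensional directed polymers in the critical window. It plays the role of a solution to
\[
\partial_t u=\tfrac12\Delta u+\beta u\dot{\mathcal W}\qquad\text{on }[0,\infty)\times\R^2,
\]
where $\dot{\mathcal W}$ is space-time white noise. The equation suggests that $\int u(t,x)\psi(x)\,\dd x$ is a semimartingale with quadratic variation $\beta^2\int_0^t\int u^2\psi^2$. Since the SHF is a singular measure \cite{CSZ25}, this expression has no direct meaning.

Nakashima \cite{Nak25} showed that it becomes correct after mollification and a logarithmic renormalization. The proof there rests on the chaos expansion of fourth moments of the polymer. These moments are first bounded, case by case, to obtain tightness. The limits of three of them are then computed and compared to identify the quadratic variation.

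Here we prove the same theorems from one conditional second-moment identity and It\^o's formula. The only fact about the SHF that we import is the convergence theorem that defines it.

\subsection{The measure-valued process and its martingale problem}

Let $M_{LF}$ be the space of locally finite measures on $\R^2$ with the vague topology, and $M_F$ the space of finite measures with the weak topology. We write $\mu(f)=\int f\,\dd\mu$ and
\[
p_r(x)=\frac1{2\pi r}e^{-|x|^2/(2r)},\qquad P_r\mu(z)=\mu(p_r(\cdot-z)),\qquad P_rf=p_r*f .
\]
Fix $\vartheta\in\R$. Let $\scZ^\vartheta_t(\dd x,\dd y)$ be the SHF between times $0$ and $t$, and put $\scZ^{\vartheta,\phi}_t(\dd y)=\int\phi(x)\scZ^\vartheta_t(\dd x,\dd y)$. We treat two classes of initial conditions at once, by means of a weight $w$:
\[
\text{(I)}\quad \phi\in C_c^+(\R^2),\ \ w\equiv1;\qquad\qquad
\text{(II)}\quad \phi\in C_b^+(\R^2),\ \ w(x)=e^{-\sqrt{1+|x|^2}} .
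\]
In both cases
\begin{equation}\label{eq:w}
w(x+z)\le e^{|z|}w(x),\qquad |\nabla w|+|\nabla^2w|\le Cw .
\end{equation}
Let $\mathcal B_w$ be the set of Borel functions $f$ with $f/w$ bounded. Let $C^2_w$ be the set of $C^2$ functions which, together with their first and second derivatives, lie in $\mathcal B_w$. In case (I) these are the spaces $\mathcal B_b(\R^2)$ and $C_b^2(\R^2)$. In case (II) they contain $C_c^2(\R^2)$ and the space $\mathcal B_c(\R^2)$ of bounded Borel functions with compact support, respectively.

\begin{theorem}\label{thm:cont}
There is a continuous $M_{LF}$-valued process $X$ with the same finite-dimensional distributions as $\scZ^{\vartheta,\phi}$. Moreover, $t\mapsto w(y)X_t(\dd y)$ is continuous in $M_F$. In particular, in case \textup{(I)}, $X$ is a continuous $M_F$-valued process.
\end{theorem}

Let $\{\mathcal F_t\}$ be the usual augmentation of the natural filtration of $X$. Let $\mathcal M_c^2$ be the space of continuous square-integrable $\{\mathcal F_t\}$-martingales that start at $0$. For $0<\e<1$, define the renormalized square
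\[
\scS^\e_t(h)=\frac{4\pi}{\log\frac1\e}\int_0^t\int_{\R^2}X_s(p_\e(\cdot-z))^2\,h(z)\,\dd z\,\dd s .
\]

\begin{theorem}\label{thm:MP}
For every $\psi\in C^2_w$, the process
\begin{equation}\label{eq:MP}
M_t(\psi)=X_t(\psi)-\int_{\R^2}\phi(x)\psi(x)\,\dd x-\int_0^tX_s\bigl(\tfrac12\Delta\psi\bigr)\,\dd s
\end{equation}
belongs to $\mathcal M_c^2$, and
\begin{equation}\label{eq:QV}
\langle M(\psi)\rangle_t=\lim_{\e\to0}\scS^\e_t(\psi^2)
\end{equation}
uniformly on compact time intervals in probability.
\end{theorem}

\subsection{The martingale measure}

\begin{theorem}\label{thm:MM}
The map $M:C_w^2\to\mathcal M_c^2$ has a unique linear extension to $\mathcal B_w$ for which \eqref{eq:QV} holds for every $\psi\in\mathcal B_w$. The extension is an orthogonal martingale measure in the sense of \cite{Wal86}, and
\[
\langle M(\psi_1),M(\psi_2)\rangle_t=\lim_{\e\to0}\scS_t^\e(\psi_1\psi_2),\qquad \psi_1,\psi_2\in\mathcal B_w,
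\]
uniformly on compact time intervals in probability. Uniqueness also holds for the extension from $C_c^2(\R^2)$ to $\mathcal B_c(\R^2)$.
\end{theorem}

These statements contain Theorems 1.1, 1.3, 1.10 and Corollary 1.8 of \cite{Nak25}, for both classes of initial conditions. We do not revisit the application to peaks and roughness given there.

\subsection{The method and earlier work}

The whole proof concerns one quantity, the logarithmic energy
\begin{equation}\label{eq:energy}
\int_0^1\|wP_rX_t\|_2^2\,\dd r .
\end{equation}
It is used in two ways.

First, consider the bracket of the polymer martingale. Given the past, its expected increment over a time $\delta$ is at most a small multiple of the discrete energy. Its expected increment over a time $2$ is at least a fixed multiple of the same energy. The lower bound says that the energy is dominated by a positive martingale, so the energy is under control at all stopping times. The upper bound then gives Aldous' criterion.

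Second, apply It\^o's formula to \eqref{eq:energy} with the integral cut off at $r=\e$. The drift produces the square in $\scS^\e$. The It\^o correction produces the bracket, multiplied by $\frac1{4\pi}\log\frac1\e$. Because the energy stays finite, all other terms are of order at most $(\log\frac1\e)^{1/2}$.

The discrete semimartingale decomposition in Section \ref{sec:disc} is the one used in \cite{Nak25}, following \cite{Per02}. The renewal function in Section \ref{sec:renewal} and its asymptotics are due to Caravenna, Sun, and Zygouras \cite{CSZ19a,CSZ19b}; we include a proof of the little that we need. Applying It\^o's formula to a mollified Green function is the classical route to Tanaka formulas for local times and collision local times of superprocesses \cite{AL92,BEP91}, and Section \ref{sec:QV} adapts that idea. See \cite{Ros99} for the renormalization of self-collisions in that setting.

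Two other works are close to ours. Tsai \cite{Tsa24} constructed a vaguely continuous version of the two-parameter flow from the mollified equation. Chen \cite{Che25} obtained the martingale measure from the mollified equation, together with exact $\vartheta$-dependent formulas for its covariation, which contain stochastic integrals of the same kind as the one in Lemma \ref{lem:ito}. Both works rely on higher moments, and neither is used below.

\subsection{Organization of the paper}

Section \ref{sec:prelim} introduces the polymer and its renewal function. Section \ref{sec:cont} proves Theorem \ref{thm:cont} and constructs the martingale measure. Section \ref{sec:QV} identifies the quadratic variation and completes the proofs of Theorems \ref{thm:MP} and \ref{thm:MM}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $T>0$ is an arbitrary time horizon and $N$ is large. Constants $C$ may depend on $T$, $\phi$, $\vartheta$ and the random walk, but never on $N$ or $\e$. For a function $f$ on $\R^2$ we put $f_N(x)=f(x/\sqrt N)$, $x\in\Z^2$.

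\subsection{Setting and known results}

Let $S$ be a symmetric, irreducible, aperiodic random walk on $\Z^2$ with bounded steps and identity covariance. Let $q_n$ be its $n$-step distribution and $Qg=q_1*g$. The local limit theorem \cite[Chapter 2]{LL10} states that
\begin{equation}\label{eq:llt}
\sup_{x\in\Z^2}|q_n(x)-p_n(x)|=O(n^{-2}).
\end{equation}
Hence $\sum_zq_n(z)^2=q_{2n}(0)=\frac1{4\pi n}+O(n^{-2})$, and $R_N:=\sum_{n=1}^Nq_{2n}(0)\sim\frac{\log N}{4\pi}$.

The SHF does not depend on the law of the disorder, so we take the $\omega_{n,y}$ to be independent symmetric signs. The polymer weight $e^{\beta_N\omega}/\IE[e^{\beta_N\omega}]$ then equals $1+\sigma_N\omega$ with $\sigma_N=\tanh\beta_N$. The critical window is
\begin{equation}\label{eq:window}
\sigma_N^2=\frac1{R_N}\Bigl(1+\frac{\vartheta+o(1)}{\log N}\Bigr),\qquad\text{that is,}\qquad
\sigma_N^{-2}=R_N-\frac\vartheta{4\pi}+o(1).
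\end{equation}
With $E_x$ denoting expectation for the walk started at $x$, define
\[
Z_n(x,y)=E_x\Bigl[\prod_{i=1}^n(1+\sigma_N\omega_{i,S_i})\mathbf 1_{\{S_n=y\}}\Bigr],\qquad
\sZ^N_t=\frac1N\sum_{x,y\in\Z^2}Z_{\fl{Nt}}(x,y)\,\delta_{(x,y)/\sqrt N}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{CSZ23}; in this normalization, \cite[Theorem 6.1]{CSZ24}}]\label{thm:CSZ}
As $N\to\infty$, $\{\sZ^N_t\}_{t\ge0}$ converges to $\{\scZ^\vartheta_t\}_{t\ge0}$ in finite-dimensional distributions, for the vague topology on measures on $\R^2\times\R^2$.
\end{theorem}

In these references the masses are spread over lattice cells and the disorder at the final time is left out. The first convention is immaterial because test functions are uniformly continuous. The second removes one increment of the martingale \eqref{eq:MN} below, and this increment has variance $O(1/N)$ by \eqref{eq:pointwise}.

Put $X^N_t(\dd y)=\int\phi(x)\sZ^N_t(\dd x,\dd y)$. Since $\IE[Z_n(x,y)]=q_n(y-x)$, the expected mass that $\sZ^N_t$ gives to $\{|x|>R\}\times K$, for compact $K$, tends to $0$ as $R\to\infty$, uniformly in $N$. By Fatou's lemma the same holds for $\scZ^\vartheta_t$. So in both cases (I) and (II), $X^N$ converges to $\scZ^{\vartheta,\phi}$ in finite-dimensional distributions in $M_{LF}$, jointly with $\sZ^N$.

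We call a sequence of c\`adl\`ag processes \emph{$C$-tight} if it is tight in the Skorokhod topology and all its limit points are continuous. We use four textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:aldous} (Aldous' criterion \cite[VI.4.5, VI.3.26]{JS03}.) Real adapted processes $Y^N$ are $C$-tight if the following hold for every $T$. The variables $\sup_{t\le T}|Y^N_t|$ are tight, the largest jump on $[0,T]$ tends to $0$ in probability, and
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\sup_{\tau,\tau'}\IE\bigl[|Y^N_{\tau'}-Y^N_\tau|\wedge1\bigr]=0,
\]
where the supremum is over stopping times $\tau\le\tau'\le(\tau+\delta)\wedge T$.
\item\label{F:meas} (\cite[Theorem 16.27]{Kal02}.) $M_{LF}$-valued processes $Y^N$ are $C$-tight if $Y^N(f)$ is $C$-tight for each $f\in C_c(\R^2)$.
\item\label{F:leng} (Lenglart's inequality \cite[I.3.30]{JS03}.) Let $Y^N$ be locally square-integrable martingales with $Y_0^N=0$. If $\langle Y^N\rangle_T\to0$ in probability, then $\sup_{t\le T}|Y^N_t|\to0$ in probability.
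\item\label{F:qv} (\cite[VI.6.26, VI.6.30]{JS03}.) If martingales $Y^N$ are bounded in $L^2$ at each time and $Y^N\Rightarrow Y$, then $(Y^N,[Y^N])\Rightarrow(Y,[Y])$, where $[\,\cdot\,]$ is the pathwise quadratic variation.
\end{enumerate}

\subsection{The renewal function}\label{sec:renewal}

Define functions $U_N(n,\cdot)$ on $\Z^2$ by
\begin{equation}\label{eq:U}
U_N(0,\cdot)=\sigma_N^2\mathbf 1_{\{0\}},\qquad U_N(n,\cdot)=\sigma_N^2\sum_{i=0}^{n-1}q_{n-i}^2*U_N(i,\cdot)\quad(n\ge1).
\end{equation}
Put $U_N(n)=\sum_zU_N(n,z)$ and $H_N(m)=\sum_{0\le n\le m}U_N(n)$. Let $\gamma$ be Euler's constant.

\begin{lemma}\label{lem:U}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every $t>0$,
\[
\lim_{N\to\infty}H_N(Nt)=H(t):=4\pi\int_0^\infty\frac{e^{(\vartheta-\gamma)s}t^s}{\Gamma(s+1)}\,\dd s .
\]
Here $0<H(t)<\infty$, and $H(t)\to0$ as $t\to0$.
\item For $n\le TN$ and $x\in\Z^2$,
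\[
C^{-1}U_N(n)\,w_N(x)^2\le\sum_zU_N(n,z)\,w_N(x+z)^2\le C\,U_N(n)\,w_N(x)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\rho_N(\lambda)=\sum_{n\ge1}q_{2n}(0)e^{-\lambda n/N}$. By \eqref{eq:llt},
\[
R_N-\rho_N(\lambda)=\frac1{4\pi}\Bigl(\sum_{n\le N}\frac1n+\log(1-e^{-\lambda/N})\Bigr)+o(1)\longrightarrow\frac{\gamma+\log\lambda}{4\pi}.
\]
So for $\lambda>e^{\vartheta-\gamma}$, \eqref{eq:U} and \eqref{eq:window} give
\[
\sum_{n\ge0}U_N(n)e^{-\lambda n/N}=\frac1{\sigma_N^{-2}-\rho_N(\lambda)}\longrightarrow\frac{4\pi}{\log\lambda+\gamma-\vartheta}=\int_0^\infty e^{-\lambda t}\,\dd H(t).
\]
Since $H$ is continuous, the claim follows from the continuity theorem for Laplace transforms \cite[XIII.1, Theorem 2a]{Fel71}.

(2) There is nothing to prove in case (I). By \eqref{eq:llt} there is $K\ge1$ with $q_n(z)\le Kq_{2n}(0)$ for all $n\ge1$ and $z$. The steps are centered and bounded, so $\sum_zq_n(z)e^{a\cdot z}\le e^{cn|a|^2}$ for some $c>0$ and all $a\in\R^2$. By symmetry,
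\[
\sum_z\frac{q_n(z)^2}{q_{2n}(0)}e^{a\cdot z}=1+\sum_z\frac{q_n(z)^2}{q_{2n}(0)}\bigl(\cosh(a\cdot z)-1\bigr)\le1+K\bigl(e^{cn|a|^2}-1\bigr)\le e^{Kcn|a|^2}.
\]
Induction in \eqref{eq:U} gives $\sum_zU_N(n,z)e^{a\cdot z}\le e^{Kcn|a|^2}U_N(n)$. Summing over $a=(\pm2,\pm2)/\sqrt N$, we see that $e^{2|z|/\sqrt N}$ has mean at most $C$ under the probability $U_N(n,\cdot)/U_N(n)$. By Jensen's inequality, $e^{-2|z|/\sqrt N}$ has mean at least $1/C$. By \eqref{eq:w}, the ratio $w_N(x+z)^2/w_N(x)^2$ lies between these two functions.
\end{proof}

\section{Proof of Theorem \ref{thm:cont} and construction of the martingale measure}\label{sec:cont}

\subsection{The discrete martingale and its energy}\label{sec:disc}

Let $\G_n=\sigma(\omega_{i,y}:i\le n,\ y\in\Z^2)$. Put $W_n=\sum_x\phi_N(x)Z_n(x,\cdot)$ and $V_n=QW_{n-1}$. Then $W_n\ge0$, the function $V_n$ is $\G_{n-1}$-measurable, and
\begin{equation}\label{eq:rec}
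W_n=V_n+\sigma_N\,\omega_{n,\cdot}V_n,\qquad X^N_t=\frac1N\sum_yW_{\fl{Nt}}(y)\,\delta_{y/\sqrt N}.
\end{equation}
Let $\mathcal L_Nf(x)=N\sum_zq_1(z)\bigl(f(x+z/\sqrt N)-f(x)\bigr)$. For $f\in C_c^2(\R^2)$, \eqref{eq:rec} gives
\begin{equation}\label{eq:MN}
M^N_t(f):=X^N_t(f)-X^N_0(f)-\int_0^{\fl{Nt}/N}X^N_s(\mathcal L_Nf)\,\dd s=\frac{\sigma_N}N\sum_{1\le n\le Nt}\sum_y\omega_{n,y}V_n(y)f_N(y).
\end{equation}
This is a $\{\G_{\fl{Nt}}\}$-martingale with predictable bracket $\nu^N_t(f^2)$, where
\[
\nu^N_t=\frac{\sigma_N^2}{N^2}\sum_{1\le n\le Nt}\sum_yV_n(y)^2\,\delta_{y/\sqrt N}.
\]
We compare the total bracket with the discrete version of \eqref{eq:energy}:
\[
A_n=\nu^N_{n/N}(w^2),\qquad \En_k=\frac1{N^2}\sum_{i=1}^N\|w_NQ^iW_k\|_{\ell^2}^2 .
\]

\begin{lemma}\label{lem:key}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\IE[\nu^N_T(w^2)]\le C$, and $\IE[\nu^N_T(g)]\le CN^{-1}\sum_yg_N(y)$ for every $g\ge0$.
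\item For $k\le TN$ and $1\le m\le N$, we have $\IE[A_{k+m}-A_k\,|\,\G_k]\le CH_N(m-1)\,\En_k$.
\item $\IE[\En_\kappa]\le C$ for every stopping time $\kappa\le TN$, and $\IP(\max_{k\le TN}\En_k>\lambda)\le C/\lambda$ for $\lambda>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterating \eqref{eq:rec} from time $k$, we get
\[
V_{k+j}=Q^jW_k+\sigma_N\sum_{i=1}^{j-1}Q^{j-i}(\omega_{k+i,\cdot}V_{k+i}).
\]
Given $\G_k$, the variables $\omega_{k+i,x}V_{k+i}(x)$ are centered and orthogonal. Hence the functions $b_j=\sigma_N^2\IE[V_{k+j}^2\,|\,\G_k]$ satisfy $b_j=\sigma_N^2(Q^jW_k)^2+\sigma_N^2\sum_{i=1}^{j-1}q_{j-i}^2*b_i$. By \eqref{eq:U}, the solution is
\begin{equation}\label{eq:second}
\sigma_N^2\IE[V_{k+j}^2\,|\,\G_k]=\sum_{i=1}^jU_N(j-i,\cdot)*(Q^iW_k)^2 .
\end{equation}
Multiply by $w_N^2/N^2$, sum over space and over $j\le m$, and use Lemma \ref{lem:U}(2). For $m\le(T+2)N$ this gives
\begin{equation}\label{eq:twosided}
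\IE[A_{k+m}-A_k\,|\,\G_k]\asymp\frac1{N^2}\sum_{i=1}^mH_N(m-i)\,\|w_NQ^iW_k\|_{\ell^2}^2,
\end{equation}
where $\asymp$ means that each side is at most $C$ times the other.

(1) Take $k=0$. Since $Q^iW_0\le\|\phi\|_\infty$, \eqref{eq:second} gives
\begin{equation}\label{eq:pointwise}
\sigma_N^2\IE[V_j(y)^2]\le\|\phi\|_\infty^2H_N(TN)\le C\qquad(j\le TN).
\end{equation}
This proves the second bound, and also the first bound in case (II). In case (I), $\|Q^iW_0\|_{\ell^2}^2\le\|\phi_N\|_{\ell^2}^2\le CN$, so the first bound follows from \eqref{eq:twosided}.

(2) This is the upper bound in \eqref{eq:twosided}.

(3) Take $m=2N$ in the lower bound in \eqref{eq:twosided}, and keep only the terms $i\le N$. For these, $H_N(2N-i)\ge H_N(N)\ge1/C$. Therefore
\[
\En_k\le C\,\IE[A_{k+2N}-A_k\,|\,\G_k]\le C\,\IE[\nu^N_{T+2}(w^2)\,|\,\G_k]\qquad(k\le TN).
\]
The right-hand side is a nonnegative martingale in $k$, and its mean is bounded by (1). Apply optional stopping and Doob's maximal inequality.
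\end{proof}

\subsection{Tightness}

By \eqref{eq:w} and Taylor's formula, $Qw_N\le e^{C/N}w_N$. So $e^{-Cn/N}X^N_{n/N}(w)$ is a nonnegative supermartingale. Its initial value is bounded, and hence
\begin{equation}\label{eq:mass}
\IP\Bigl(\sup_{t\le T}X^N_t(w)>\lambda\Bigr)\le C/\lambda .
\end{equation}

\begin{lemma}\label{lem:tight}
The $M_{LF}$-valued processes $X^N$ and $\nu^N$ are $C$-tight. For $f\in C_c^2(\R^2)$, the difference $D^N=[M^N(f)]-\nu^N(f^2)$ tends to $0$ uniformly on $[0,T]$ in probability.
\end{lemma}

\begin{proof}
Let $\tau\le T$ be a stopping time and $0<\delta<1$. Apply Lemma \ref{lem:key}(2) and (3) with $\kappa=\fl{N\tau}$ and $m=\lceil N\delta\rceil$. This gives
\begin{equation}\label{eq:aldous}
\IE\bigl[\nu^N_{\tau+\delta}(w^2)-\nu^N_\tau(w^2)\bigr]\le CH_N(N\delta).
\end{equation}
The right-hand side tends to $0$ as $N\to\infty$ and then $\delta\to0$. Since $A_{k+1}$ is $\G_k$-measurable, the case $m=1$ gives
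\begin{equation}\label{eq:jumps}
\max_{k\le TN}(A_{k+1}-A_k)\le C\sigma_N^2\max_{k\le TN}\En_k\longrightarrow0\quad\text{in probability}.
\end{equation}
Every $g\in C_c(\R^2)$ is bounded by a multiple of $w^2$. So $\nu^N(g)$ is $C$-tight by \ref{F:aldous}, and $\nu^N$ is $C$-tight by \ref{F:meas}.

Let $a_n$ be the jump of $\nu^N(f^2)$ at time $n/N$. Given $\G_{n-1}$, the jump of $M^N(f)$ at that time is a weighted sum of independent signs with variance $a_n$. Its square therefore has conditional variance at most $3a_n^2$. Thus $D^N$ is a martingale with
\[
\langle D^N\rangle_T\le3\,\nu^N_T(f^2)\max_{n\le TN}a_n .
\]
This tends to $0$ in probability by \eqref{eq:jumps} and Lemma \ref{lem:key}(1). So $D^N\to0$ by \ref{F:leng}.

A squared jump of $M^N(f)$ is $a_n$ plus a jump of $D^N$. Hence the largest jump of $M^N(f)$ on $[0,T]$ tends to $0$ in probability. The other two conditions of \ref{F:aldous} follow from Doob's inequality and from \eqref{eq:aldous}, because
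\[
\IE\bigl[(M^N_{\tau'}(f)-M^N_\tau(f))^2\bigr]=\IE\bigl[\nu^N_{\tau'}(f^2)-\nu^N_\tau(f^2)\bigr].
\]
So $M^N(f)$ is $C$-tight. The time integral in \eqref{eq:MN} is $C$-tight by \eqref{eq:mass}, since $|\mathcal L_Nf|\le C_fw$. Hence $X^N(f)$ is $C$-tight. By \eqref{eq:mass} and uniform approximation, this extends to all $f\in C_c(\R^2)$, and \ref{F:meas} applies.
\end{proof}

\subsection{The limit}

Pass to a subsequence along which $(X^N,\nu^N)$ converges in law to a continuous pair $(X,\nu)$. By Skorokhod's representation theorem, we may assume that the convergence is almost sure and locally uniform in time. The process $X$ has the finite-dimensional distributions of $\scZ^{\vartheta,\phi}$, and $\nu_t$ increases in $t$ from $\nu_0=0$. Our theorems depend only on the law of $X$, so it suffices to prove them for this realization.

\begin{proposition}\label{prop:limit}
\begin{enumerate}[label=\textup{(\arabic*)}]
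\item $\IE[\nu_T(w^2)]\le C$ and $\IE[\nu_T(\dd y)]\le C\,\dd y$.
\item Almost surely,
\[
\Xi_T:=\sup_{t\le T}\Bigl(X_t(w)^2+\int_0^1\|wP_rX_t\|_2^2\,\dd r\Bigr)<\infty .
\]
\item For $f\in C_c^2(\R^2)$, the process $M(f)$ defined by \eqref{eq:MP} belongs to $\mathcal M_c^2$, and $\langle M(f)\rangle_t=\nu_t(f^2)$. In particular, $\nu$ is adapted to $\{\mathcal F_t\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This follows from Lemma \ref{lem:key}(1) and Fatou's lemma.

(2) For $r\in(0,1]$ and $z\in\R^2$, put $i=\lceil Nr\rceil$ and $z_N=\fl{\sqrt Nz}$, taking integer parts in each coordinate. Then
\[
\En_{\fl{Nt}}=\int_0^1\!\!\int_{\R^2}\bigl(w_NQ^iW_{\fl{Nt}}\bigr)(z_N)^2\,\dd z\,\dd r,\qquad
Q^iW_{\fl{Nt}}(z_N)=\int Nq_i(z_N-\sqrt Ny)\,X^N_t(\dd y).
\]
The last integrand is nonnegative. By \eqref{eq:llt}, it differs from $p_r(z-y)$ by $o(1)$, uniformly in $y\in\Z^2/\sqrt N$. Vague convergence therefore gives $\liminf_NQ^iW_{\fl{Nt}}(z_N)\ge P_rX_t(z)$, and likewise $\liminf_NX^N_t(w)\ge X_t(w)$. By Fatou's lemma,
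\[
\Xi_T\le\liminf_N\Bigl(\sup_{t\le T}X^N_t(w)^2+\max_{k\le TN}\En_k\Bigr).
\]
The variables on the right are tight by \eqref{eq:mass} and Lemma \ref{lem:key}(3). So their lower limit is almost surely finite.

(3) We have $\mathcal L_Nf\to\frac12\Delta f$ uniformly, with supports in a fixed compact set. Thus $M^N(f)\to M(f)$ locally uniformly, almost surely. By Lemma \ref{lem:key}(1), $M^N_t(f)$ is bounded in $L^2$. We may therefore pass to the limit in
\begin{equation}\label{eq:martid}
\IE\bigl[(M^N_t(f)-M^N_s(f))\,\Phi(X^N_{s_1},\dots,X^N_{s_m})\bigr]=0,
\end{equation}
where $s_1,\dots,s_m\le s<t$ and $\Phi$ is bounded and continuous. So $M(f)$ is a continuous square-integrable martingale for the natural filtration of $X$, and hence for its usual augmentation.

By \ref{F:qv} and Lemma \ref{lem:tight}, the pair $(M^N(f),\nu^N(f^2))$ converges in law to $(M(f),[M(f)])$. It also converges to $(M(f),\nu(f^2))$. Since $[M(f)]$ is a measurable function of the path of $M(f)$, we conclude that $\nu(f^2)=[M(f)]=\langle M(f)\rangle$ almost surely. The values $\nu_t(f^2)$, for countably many $f$, determine $\nu_t$, so $\nu$ is adapted.
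\end{proof}

\begin{remark}
The convergence of $X^N$ holds jointly with that of $\sZ^N_{s_1},\dots,\sZ^N_{s_m}$, and \eqref{eq:martid} remains true when $\Phi$ is a function of these variables. So $M(f)$ is also a martingale for the larger filtration generated by $\scZ^\vartheta_s(\dd x,\dd y)$, $s\le t$. Everything below holds in that filtration as well.
\end{remark}

\subsection{Extension to Borel functions}\label{sec:ext}

Let $m_T$ be the Radon measure $\IE[\nu_T(\cdot)]$. By Doob's inequality,
\[
\IE\Bigl[\sup_{t\le T}M_t(f)^2\Bigr]\le4\,m_T(f^2),\qquad f\in C_c^2(\R^2).
\]
The space $C_c^2(\R^2)$ is dense in $L^2(m_T)$, and $\mathcal B_w\subset L^2(m_T)$ by Proposition \ref{prop:limit}(1). So $M$ extends by continuity to a linear map $\mathcal B_w\to\mathcal M_c^2$. The martingales $M(f)^2-\nu(f^2)$ converge in $L^1$ under this approximation. Hence, by polarization,
\begin{equation}\label{eq:cov}
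\langle M(f),M(g)\rangle_t=\nu_t(fg),\qquad f,g\in\mathcal B_w .
\end{equation}
Thus $B\mapsto M(\mathbf 1_B)$, for bounded Borel sets $B$, is a continuous orthogonal martingale measure. Its covariance measure is given by $\nu([0,t]\times B)=\nu_t(B)$.

\begin{proof}[Proof of Theorem \ref{thm:cont} and of the first assertion of Theorem \ref{thm:MP}]
Let $\psi\in C^2_w$. Put $\psi^R=\psi\,\chi(\cdot/R)$, where $\chi\in C_c^\infty(\R^2)$ equals $1$ near the origin. As $R\to\infty$, we have $\psi^R\to\psi$ and $\Delta\psi^R\to\Delta\psi$ pointwise, dominated by a multiple of $w$.

Since $\Xi_T<\infty$, the right-hand side of \eqref{eq:MP} for $\psi^R$ converges, for every $t\le T$, to the one for $\psi$. Along a subsequence, the left-hand side converges almost surely and uniformly on $[0,T]$ to the extension $M(\psi)$. So the extension satisfies \eqref{eq:MP}, and the process defined by \eqref{eq:MP} lies in $\mathcal M_c^2$.

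Taking $\psi=w$ shows that $t\mapsto X_t(w)$ is continuous. A vaguely continuous path of finite measures with continuous total mass is weakly continuous, and this applies to $wX_t$.
\end{proof}

\section{Proofs of Theorem \ref{thm:MP} and Theorem \ref{thm:MM}}\label{sec:QV}

From now on we use only Proposition \ref{prop:limit} and the martingale measure, and the polymer plays no further role. Recall from \cite[Chapter 2]{Wal86} that if $F$ is predictable and $\iint F^2\,\dd\nu<\infty$ almost surely on bounded time intervals, then $\iint F\,\dd M$ is a continuous local martingale with bracket $\iint F^2\,\dd\nu$.

\subsection{It\^o's formula for the energy}

Fix a Borel function $h$ with $|h|\le w^2$. Let $0<\e<1$ and $L=\log\frac1\e$, and define
\[
J_t(r)=\int_{\R^2}h\,(P_rX_t)^2\,\dd z,\qquad
F_t=\int_\e^1P_r(h\,P_rX_t)\,\dd r,\qquad
h_\e=\frac1L\int_\e^1P_{r/2}h\,\frac{\dd r}r .
\]
Thus $\scS^\e_t(h)=\frac{4\pi}L\int_0^tJ_s(\e)\,\dd s$.

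We first bound these quantities. We have $p_r^2=\frac1{4\pi r}p_{r/2}$, and $P_r(w^2)\le Cw^2$ for $r\le1$ by \eqref{eq:w}. Hence
\begin{equation}\label{eq:kernel}
|h_\e|\le Cw^2,\qquad \|w\,p_r(\cdot-y)\|_2\le Cr^{-1/2}w(y)\quad(r\le1).
\end{equation}
By Minkowski's inequality, $\|wP_rX_t\|_2\le Cr^{-1/2}X_t(w)$. So for $t\le T$ and $r\le 1$,
\begin{equation}\label{eq:Jbound}
|J_t(r)|\le\frac{C\,\Xi_T}r,\qquad \int_0^1|J_t(r)|\,\dd r\le\Xi_T .
\end{equation}
Applying the Cauchy--Schwarz inequality first in $z$ and then in $r$, we also get
\begin{equation}\label{eq:Fbound}
|F_t(y)|\le\int_\e^1\|w\,p_r(\cdot-y)\|_2\,\|wP_rX_t\|_2\,\dd r\le C\,w(y)\sqrt{L\,\Xi_T}.
\end{equation}
The field $F$ is predictable, being a measurable function of $(X_t,y)$. So
\[
I_t=\int_0^t\!\!\int_{\R^2}F_s(y)\,M(\dd s,\dd y)
\]
is a continuous local martingale, and
\begin{equation}\label{eq:Ibound}
\langle I\rangle_T\le C\,L\,\Xi_T\,\nu_T(w^2).
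\end{equation}

\begin{lemma}\label{lem:ito}
Almost surely, for all $t\ge0$,
\begin{equation}\label{eq:ito}
\int_0^tJ_s(\e)\,\dd s-\frac L{4\pi}\,\nu_t(h_\e)=\int_0^tJ_s(1)\,\dd s+\int_\e^1\bigl(J_0(r)-J_t(r)\bigr)\,\dd r+2I_t .
\end{equation}
\end{lemma}

\begin{proof}
Fix $(r,z)$ and let $u_t=P_rX_t(z)$. The function $p_r(\cdot-z)$ belongs to $C^2_w$, and $\frac12\Delta p_r=\partial_rp_r$. So \eqref{eq:MP} reads $\dd u_t=\partial_ru_t\,\dd t+\dd M_t(p_r(\cdot-z))$. By It\^o's formula and \eqref{eq:cov},
\begin{equation}\label{eq:scalar}
u_t^2-u_0^2=\int_0^t\partial_r(u_s^2)\,\dd s+2\int_0^t\!\!\int_{\R^2}u_s\,p_r(y-z)\,M(\dd s,\dd y)+\frac{\nu_t(p_{r/2}(\cdot-z))}{4\pi r}.
\end{equation}
Integrate against $h(z)\,\dd z\,\dd r$ over $\R^2\times[\e,1]$. The left-hand side becomes $\int_\e^1(J_t(r)-J_0(r))\,\dd r$. The three terms on the right become $\int_0^t(J_s(1)-J_s(\e))\,\dd s$, $2I_t$, and $\frac L{4\pi}\nu_t(h_\e)$. This is \eqref{eq:ito}.

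It remains to justify the interchange of integrals. Suppose first that $h$ has compact support. On $[\e,1]\times\operatorname{supp}h$, both $p_r(y-z)$ and $|\partial_rp_r(y-z)|$ are bounded by a multiple of $w(y)$. Stop when the continuous process $X_t(w)$ exceeds a given level. Then $u$ and $\partial_ru$ are bounded, and the stochastic integrand in \eqref{eq:scalar} is bounded by a multiple of $w(y)$, uniformly in $(r,z)$. Since $\IE[\nu_T(w^2)]<\infty$, the integrand is square-integrable with respect to $\IP$, $\nu$ and the finite measure $|h(z)|\,\dd z\,\dd r$. This is the hypothesis of the stochastic Fubini theorem \cite[Theorem 2.6]{Wal86}. The other terms need only the ordinary Fubini theorem. Both sides of \eqref{eq:ito} are continuous in $t$, so the identity holds for all $t$ at once. Now let the level tend to infinity.

For general $h$, apply this to $h\mathbf 1_{\{|z|\le R\}}$ and let $R\to\infty$. The bounds \eqref{eq:kernel}--\eqref{eq:Fbound} hold with $w^2$ in place of $h$. By dominated convergence, the ordinary integrals converge for every $t$, and the bracket of the difference of the stochastic integrals tends to $0$. By \ref{F:leng}, the stochastic integrals converge almost surely and uniformly on $[0,T]$ along a subsequence.
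\end{proof}

\subsection{The quadratic variation}

\begin{proposition}\label{prop:QV}
If $h$ is a Borel function with $h/w^2$ bounded, then
\[
\sup_{t\le T}\bigl|\scS^\e_t(h)-\nu_t(h)\bigr|\longrightarrow0\qquad\text{in probability as }\e\to0 .
\]
\end{proposition}

\begin{proof}
We may assume that $|h|\le w^2$. Multiply \eqref{eq:ito} by $4\pi/L$ and use \eqref{eq:Jbound}:
\begin{equation}\label{eq:final}
\sup_{t\le T}\bigl|\scS^\e_t(h)-\nu_t(h)\bigr|\le\frac{C\,\Xi_T}L+\frac{8\pi}L\sup_{t\le T}|I_t|+\nu_T(|h_\e-h|).
\end{equation}
The first term tends to $0$ because $\Xi_T<\infty$. By \eqref{eq:Ibound}, $\langle I/L\rangle_T\to0$ almost surely, so the second term tends to $0$ in probability by \ref{F:leng}.

For the third term, $P_rh(y)\to h(y)$ as $r\to0$ at every Lebesgue point $y$ of $h$. Hence the logarithmic average $h_\e(y)$ also tends to $h(y)$ at these points. The other points form a deterministic set of Lebesgue measure zero, which is almost surely $\nu_T$-null by Proposition \ref{prop:limit}(1). Since $|h_\e-h|\le Cw^2$ and $\nu_T(w^2)<\infty$, dominated convergence applies.
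\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:MP} and \ref{thm:MM}]
The martingale property and the extension to an orthogonal martingale measure were established in Section \ref{sec:ext}. For $\psi_1,\psi_2\in\mathcal B_w$, the formula for the cross-variation follows from \eqref{eq:cov} and Proposition \ref{prop:QV} with $h=\psi_1\psi_2$. The case $\psi_1=\psi_2$ is \eqref{eq:QV}.

For uniqueness, let $M'$ be a linear map from $\mathcal B_w$, or from $\mathcal B_c(\R^2)$, to $\mathcal M_c^2$ that satisfies \eqref{eq:QV} and agrees with $M$ on $C_c^2(\R^2)$. By Proposition \ref{prop:QV}, $\langle M'(\psi)\rangle=\nu(\psi^2)$ for every $\psi$ in its domain. For $f\in C_c^2(\R^2)$ we have $M'(\psi)-M(\psi)=M'(\psi-f)-M(\psi-f)$, and so
\[
\IE\bigl[(M'_T(\psi)-M_T(\psi))^2\bigr]\le4\,m_T\bigl((\psi-f)^2\bigr).
\]
The right-hand side can be made arbitrarily small. Hence $M'(\psi)=M(\psi)$.
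\end{proof}

\begin{remark}
The proof also gives a rate. If $\psi\in C^2_w$ and $h=\psi^2$, then $|P_{r/2}h-h|\le C_\psi\,r\,w^2$ for $r\le1$, so $|h_\e-h|\le C_\psi w^2/L$. By \eqref{eq:Ibound} and \eqref{eq:final}, the variables
\[
\sqrt{\log\tfrac1\e}\ \sup_{t\le T}\bigl|\scS^\e_t(\psi^2)-\langle M(\psi)\rangle_t\bigr|
\]
are tight as $\e\to0$.
\end{remark}

\end{document}
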